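\documentclass[10pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}

\begin{document}

\title{A short proof of Dirac's Theorem for hamiltonian Berge cycles\\ in uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For all $3\leq r<n$, Kostochka, Luo and McCourt found the least minimum degree that forces a hamiltonian Berge cycle in an $n$-vertex $r$-uniform hypergraph. We give a short proof of their theorem. A single argument covers both $r<n/2$ and $r\geq n/2$, and the only result it quotes is K\H{o}nig's theorem on bipartite matchings.
\end{abstract}

\section{Introduction and Results}

\subsection{Terminology and known results}

An {\em $r$-graph} $H$ consists of a finite set $V(H)$ of vertices and a set $E(H)$ of $r$-element subsets of $V(H)$, called edges. We write $d(v)$ for the number of edges containing a vertex $v$, and $\delta(H)$ for the least of these numbers. For graphs, that is, for $r=2$, the minimum degree that forces a hamiltonian cycle has been known since 1952.

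\begin{thm}[Dirac~\cite{D}]
Every graph with $n\geq 3$ vertices and minimum degree at least $n/2$ is hamiltonian.
\end{thm}

\begin{definition}
A {\bf Berge path} is a list $v_1,e_1,v_2,\ldots,e_{s-1},v_s$ of distinct vertices and distinct edges with $v_i,v_{i+1}\in e_i$ for each $i$. Appending one more edge $e_s$ that contains $v_s$ and $v_1$ gives a {\bf Berge cycle} of length $s$. In both cases the vertex set is $\{v_1,\ldots,v_s\}$, and the path or cycle is {\bf hamiltonian} if this set is $V(H)$.
\end{definition}

Degree conditions for hamiltonian Berge cycles go back to Bermond, Germa, Heydemann and Sotteau~\cite{BGHS}. Their bound was improved by Clemens, Ehrenm\"uller and Person~\cite{CEP} and by Ma, Hou and Gao~\cite{MHG}, and Coulson and Perarnau~\cite{CP} obtained the exact bound for $r=o(\sqrt n)$. The problem was then solved for every $r$.

\begin{thm}[Kostochka, Luo and McCourt~\cite{KLM}]\label{main}
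Let $3\leq r<n$. An $n$-vertex $r$-graph $H$ has a hamiltonian Berge cycle provided that
\begin{enumerate}
\item[(a)] $r\leq\lfloor (n-1)/2\rfloor$ and $\delta(H)\geq\binom{\lfloor (n-1)/2\rfloor}{r-1}+1$, or
\item[(b)] $r\geq n/2$ and $\delta(H)\geq r$.
\end{enumerate}
\end{thm}

Neither bound can be lowered. For (a), take two complete $r$-graphs of order $\lceil n/2\rceil$ with at most one common vertex. For (b), take all but one of the $n$ intervals of length $r$ in a cyclic order of the vertices.

The proof in~\cite{KLM} is a long case analysis, much of which is done separately for $r$ below, at and above $\lfloor (n-1)/2\rfloor$. Salia~\cite{S} later proved a P\'osa-type theorem for $n>2r$. It implies (a) for odd $n$, and for even $n$ it implies (a) with the bound increased by one. Chen, Jin and Wei~\cite{CJW} recently extended all of Theorem~\ref{main} to systems of $r$-graphs, by a proof that builds on~\cite{KLM} and again distinguishes several ranges of $r$.

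\subsection{Our results}

We give a short proof of Theorem~\ref{main} in the following form, which puts its two parts together.

\begin{thm}\label{unified}
Let $3\leq r\leq t+1<n\leq 2t+2$. Every $n$-vertex $r$-graph $H$ with
$\delta(H)>\max\left\{t,\binom{t}{r-1}\right\}$
has a hamiltonian Berge cycle.
\end{thm}

Part (a) of Theorem~\ref{main} is the case $t=\lfloor (n-1)/2\rfloor$, since $\binom{t}{r-1}\geq t$ when $3\leq r\leq t$. Part (b) is the case $t=r-1$. The paper~\cite{KLM} also contains bounds for shorter cycles, which we do not consider.

\subsection{Outline of the proof}

We keep the plan of~\cite{KLM}, which in turn follows Dirac. We take a cycle $C$ and a path $P$ disjoint from it, show that $C$ is long (Section~\ref{long}), exclude the case that $P$ is a single vertex (Section~\ref{single}), and then exclude longer paths (Section~\ref{final}). Three changes remove most of the cases.

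First, an edge-maximal counterexample has a hamiltonian path. This standard device, used for Berge cycles in~\cite{S}, lets us require that $C$ and $P$ together contain every vertex. Second, the long cycle comes from one lemma, valid for all $r$. It shows that unless a rotation in the sense of P\'osa~\cite{P} leads out of a small set, an edge that leaves the set has $r$ vertices inside it. Third, we choose the attachments of $P$ to $C$ by maximum matchings. K\H{o}nig's theorem shows that there are many of them, and one count around $C$ handles all types of attachment together.

The cycle modifications in Claims~\ref{insert}, \ref{distance} and~\ref{cross}, the exchange of edges, and the idea of rotating within the last $t+1$ vertices of a path all occur in~\cite{KLM}. Counts of unused edges and of gaps similar to those in Sections~\ref{single} and~\ref{final} appear in~\cite{KLM} and~\cite{CJW}. Matchings were used to choose distinct edges for Berge cycles in, for example,~\cite{FKL}. We prove everything we need, except for the following theorem.

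\begin{thm}[K\H{o}nig~\cite{K}]\label{konig}
In a finite bipartite graph, a largest matching and a smallest vertex cover have the same size.
\end{thm}

All paths and cycles below are Berge paths and Berge cycles.

\section{Setup of the proof and general lemmas}

Fix $r$, $t$ and $n$ as in Theorem~\ref{unified}, and put
\[D=1+\max\left\{t,\tbinom{t}{r-1}\right\},\qquad\mbox{so that}\qquad D\geq t+1\geq r.\]
Suppose that the theorem fails, and let $H$ be a counterexample with as many edges as possible. All degrees in $H$ are at least $D$, so $|E(H)|\geq nD/r\geq n$. The complete $r$-graph is hamiltonian, as the $n$ cyclic intervals of length $r$ show, so some $r$-set is missing from $H$. Adding it creates a hamiltonian cycle. Hence $H$ has a hamiltonian path.

\subsection{The degree condition}

A vertex $u$ is {\em $(k,j)$-confined} if it belongs to a set of at most $k+1$ vertices that includes all but at most $j$ of the edges containing $u$. In that case $d(u)\leq\binom{k}{r-1}+j$.

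\begin{lemma}\label{confined}
We have $\binom{t-1}{r-1}+t\leq D$. No vertex is $(t,0)$-confined, $(t-1,t-1)$-confined or $(t-2,t)$-confined.
\end{lemma}

\begin{proof}
If $r=t+1$, then $\binom{t-1}{r-1}=\binom{t-2}{r-1}=0$. If $r\leq t$, then $\binom{t}{r-1}-\binom{t-1}{r-1}=\binom{t-1}{r-2}\geq t-1$ and $\binom{t-2}{r-1}<\binom{t-1}{r-1}$. In both cases the stated inequality holds, and each of $\binom{t}{r-1}$, $\binom{t-1}{r-1}+t-1$ and $\binom{t-2}{r-1}+t$ is less than $D$.
\end{proof}

\subsection{Best pairs}

A {\em spanning pair} $(C,P)$ consists of a cycle $C$ and a path $P$ with no common edge whose vertex sets partition $V(H)$. We allow $P$ to be empty, although this cannot happen in the non-hamiltonian $H$. A spanning pair is {\em best} if $C$ is as long as possible. Corollary~\ref{longcycle} will show that spanning pairs exist.

For a best pair we write $C=v_1,e_1,\ldots,v_s,e_s,v_1$, with indices modulo $s$, and $\ell=|V(P)|=n-s$. {\em Slot $i$} is the pair $\{v_i,v_{i+1}\}$. An edge is {\em spare} if it is used by neither $C$ nor $P$.

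\begin{claim}\label{insert}
Let $u$ be an end of $P$. There are no distinct edges $h\supseteq\{v_i,u\}$ and $h'\supseteq\{u,v_{i+1}\}$ each of which is $e_i$, a spare edge, or the edge of $P$ at $u$.
\end{claim}

\begin{proof}
Otherwise delete $u$ from $P$, and replace $v_i,e_i,v_{i+1}$ by $v_i,h,u,h',v_{i+1}$. This gives a spanning pair with a longer cycle.
\end{proof}

A {\em contact} of an end $u$ of $P$ is a pair $(h,p)$ of one of two kinds: either $h=p=e_i$ and $u\in e_i$, or $h$ is a spare edge containing $u$ and $p=v_i\in h$. We call $p$ the {\em place} of the contact. The place $e_i$ {\em covers} slot $i$, and the place $v_i$ covers slots $i-1$ and $i$. Two contacts $(h,p)$ and $(h',p')$ are {\em independent} if $h\neq h'$ and $p\neq p'$. By Claim~\ref{insert}, the places of independent contacts of the same end cover no common slot. For opposite ends we can say more.

\begin{claim}\label{distance}
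Let $\ell\geq2$, and let $(h,p)$ and $(h',p')$ be independent contacts of opposite ends of $P$. Then $p$ and $p'$ cover no common slot, and each of the two arcs of $C$ between them contains at least $\ell-1$ slots covered by neither.
\end{claim}

\begin{proof}
By symmetry it is enough to consider the arc that runs from $p$ to $p'$ in the direction of increasing indices. Let $i$ be the last slot covered by $p$, and let $i+c$, where $0\leq c<s$, be the first slot covered by $p'$. Then $v_i\in h$ and $v_{i+c+1}\in h'$. Moreover, $h$ is $e_i$ or spare, and $h'$ is $e_{i+c}$ or spare. Replace the segment of $C$ from $v_i$ to $v_{i+c+1}$ by $v_i,h,P,h',v_{i+c+1}$. The cycle gains $\ell$ vertices and loses the $c$ vertices $v_{i+1},\ldots,v_{i+c}$. These form a path that shares no edge with the new cycle, so we again have a spanning pair. Hence $c\geq\ell$.
\end{proof}

\section{Existence of a cycle of length at least $t+2$}\label{long}

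A {\em tail} on a set $K$ of $k$ vertices is a list $g_0,u_1,g_1,\ldots,g_{k-1},u_k$ in which $u_1,g_1,\ldots,u_k$ is a path with vertex set $K$, and $g_0$ is one more edge, with $u_1\in g_0\not\subseteq K$. Its {\em tip} is $u_k$. A {\em rearrangement} of a tail $Q$ is a tail on the same set $K$ that starts with the same edge $g_0$ and uses only edges of $Q$ and edges contained in $K$.

\begin{lemma}\label{escape}
If $|K|\leq t+1$, then every tail on $K$ has a rearrangement whose tip lies in an edge that is neither used by the rearrangement nor contained in $K$.
\end{lemma}

\begin{proof}
Suppose that this fails for a tail $Q$. Let $g_0,u_1,\ldots,g_{k-1},u_k$ be an arbitrary rearrangement of $Q$, and put $y=u_k$. By assumption, every unused edge containing $y$ lies in $K$. Define
\[I=\{j: 0\leq j<k,\ y\in g_j\},\qquad J=\{j: 1\leq j<k,\ \mbox{some unused edge contains $y$ and $u_j$}\}.\]
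For $j\in I$ let $h=g_j$, and for $j\in J$ let $h$ be an unused edge containing $y$ and $u_j$. In either case
\[g_0,u_1,\ldots,u_j,h,u_k,g_{k-1},\ldots,g_{j+1},u_{j+1}\]
is a rearrangement of $Q$ with tip $u_{j+1}$; for $j=0$ we read this list as $g_0,u_k,\ldots,u_1$. In the second case the new rearrangement omits $g_j$, which contains its tip, so $g_j\subseteq K$. Thus, in every rearrangement,
\begin{equation}\label{avoid}
\mbox{\em if $j\geq1$ and $g_j\not\subseteq K$, then every unused edge containing $y$ lies in $K-u_j$.}
\end{equation}

We claim that $y\in g_0$. Suppose not. Since $y$ is not $(t,0)$-confined, it lies in an edge not contained in $K$, and this must be some $g_j$ with $j\geq1$. By~\eqref{avoid} and Lemma~\ref{confined},
\[D\leq d(y)\leq\tbinom{k-2}{r-1}+k-1\leq\tbinom{t-1}{r-1}+t\leq D.\]
So $k=t+1$, all of $g_1,\ldots,g_t$ contain $y$, and every $r$-subset of $K-u_j$ containing $y$ is an unused edge. Such subsets exist because $D>t$, so $t\geq r\geq3$. Hence one of the $t$ pairs $\{u_i,u_{i+1}\}$ avoids $u_j$, and this pair lies in an unused edge $f$. Put $f$ in place of $g_i$. Now $g_i$ is unused and contains $y$, so~\eqref{avoid} gives $g_i\subseteq K-u_j$. But all such edges were unused before the replacement. This contradiction proves the claim.

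Thus $g_0$ contains the tip of every rearrangement, and in particular it contains $u_{j+1}$ for all $j\in I\cup J$. If $y$ lies in an unused edge, then $|J|\geq r-1$, and also $0\in I-J$. Otherwise $|I|=d(y)\geq r$. In both cases $g_0$ has $r$ vertices in $K$, contradicting $g_0\not\subseteq K$.
\end{proof}

\begin{cor}\label{longcycle}
There is a spanning pair whose cycle has length at least $t+2$. Hence $\ell\leq t$ in every best pair.
\end{cor}

\begin{proof}
Let $K$ consist of the last $t+1$ vertices of a hamiltonian path. Since $n>t+1$, the last $t+1$ edges of the path form a tail on $K$. Replace this tail by the rearrangement from Lemma~\ref{escape}. No earlier edge of the path lies in $K$, so we obtain a hamiltonian path, with vertices $w_1,\ldots,w_n$, say. The vertex $w_n$ lies in an edge $h\not\subseteq K$ that is not one of the last $t+1$ edges. If the path uses $h$, let $h$ be its edge from $w_{i-1}$ to $w_i$. Otherwise choose $w_i\in h-K$. In both cases $w_i\notin K$, and $h$ closes $w_i,\ldots,w_n$ into a cycle of length at least $t+2$. The vertices $w_1,\ldots,w_{i-1}$ form the path of the pair.
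\end{proof}

\section{The path in a best pair is nontrivial}\label{single}

In this section we suppose that $\ell=1$ and derive a contradiction. Every best pair now has the form $(C,u)$ with $s=n-1\leq2t+1$. We call slot $i$ {\em marked} if $u\in e_i$. If a spare edge contains slot $i$, then we may {\em exchange} it for $e_i$, obtaining a best pair in which $e_i$ is spare.

\begin{claim}\label{cross}
Let $i\neq k$. There are no three distinct edges $h_i\supseteq\{u,v_i\}$, $h_k\supseteq\{u,v_k\}$ and $h\supseteq\{v_{i+1},v_{k+1}\}$ each of which is $e_i$, $e_k$ or spare. The same holds with the direction of $C$ reversed.
\end{claim}

\begin{proof}
Otherwise $u,h_i,v_i,e_{i-1},\ldots,v_{k+1},h,v_{i+1},e_{i+1},\ldots,v_k,h_k,u$ is a hamiltonian cycle.
\end{proof}

\subsection{The case when $u$ lies in no spare edge}

\begin{lemma}\label{hasspare}
In every best pair $(C,u)$, some spare edge contains $u$.
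\end{lemma}

\begin{proof}
Call a best pair {\em bad} if it violates the lemma, and suppose that $(C,u)$ is bad. At least $D$ slots are marked, so the number $\gamma$ of unmarked slots is at most $2t+1-D$. It follows that $\gamma\leq r$. Indeed, for $r\geq t$ we use $D>t$, and for $r<t$ we have $t\geq4$ and $\gamma\leq2t-\binom t2\leq2$.

Since $|E(H)|\geq n$, there is a spare edge. If $\gamma=r$, then $r\leq2t+1-D\leq t<D$ and $n>\gamma+D>2r$, so $|E(H)|\geq n(r+1)/r>n+2$. Thus
\begin{equation}\label{four}
\mbox{\em if $\gamma=r$, then there are at least four spare edges.}
\end{equation}

By Claim~\ref{cross}, a spare edge contains at most one vertex $v_{i+1}$ with $i$ marked, and at most one vertex $v_i$ with $i$ marked. In particular, some slot is unmarked. So $C$ splits into $\rho\geq1$ {\em runs} of marked slots, which alternate with $\rho$ {\em gaps} of unmarked slots. Each run has a first vertex, a last vertex, and possibly some inner vertices. Let $Z$ be the set of vertices of $C$ on no run, so that $|Z|=\gamma-\rho$. Outside $Z$, a spare edge has either just one inner vertex, or at most one first and at most one last vertex. Hence $|Z|\geq r-2$.

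If a spare edge contains an unmarked slot $i$, then exchanging it for $e_i$ gives a bad pair with the same runs. Therefore the descriptions of spare edges obtained below also apply to such an edge $e_i$.

\medskip
{\bf Case 1:} $|Z|=r-2$. Every spare edge is one of the $\rho^2$ sets that consist of $Z$, a first vertex and a last vertex. Since $\gamma\leq r$, either $\rho=1$, or $\rho=2$ and $\gamma=r$. So by~\eqref{four}, all $\rho^2$ sets are spare edges. One of them contains a whole gap. For a slot $i$ of this gap, $e_i$ is then also one of the $\rho^2$ sets. But $e_i$ is not spare, a contradiction.

\medskip
{\bf Case 2:} $|Z|\geq r-1$. As Case 1 never occurs, every bad pair has $\gamma=r$, $\rho=1$ and $|Z|=r-1$.

Suppose that a spare edge $f$ contains an inner vertex $w$ of the run. Then $f=Z\cup\{w\}$, so no other spare edge contains $w$. Both edges of $C$ at $w$ contain $u$, so putting $u$ in place of $w$ gives a best pair $(C',w)$ with the same edges. Each of the $r\geq3$ slots of the gap meets $Z$. By Claim~\ref{insert} applied to $(C',w)$, none of the edges of $C'$ in these slots contains $w$. Now choose a slot $j\subseteq Z$ and exchange $f$ for $e_j$. The resulting pair is bad, and slot $j$ is a run by itself. Since $d(w)>1$, there is a second run, contradicting $\rho=1$.

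Hence every spare edge lies in the set $U$ of the $r+1$ vertices of the gap. Only two $r$-subsets of $U$ fail to contain a given pair in $U$, so by~\eqref{four} every slot of the gap lies in a spare edge. Therefore the $r$ edges of $C$ in the gap also lie in $U$. This gives $r+4$ distinct $r$-subsets of $U$, which is impossible.
\end{proof}

\subsection{The case when $u$ lies in a spare edge}

\begin{lemma}\label{nontrivial}
Every best pair has $\ell\geq2$.
\end{lemma}

\begin{proof}
Suppose not, and choose a best pair $(C,u)$ in which the number $b$ of marked slots is largest. Let $N$ be the set of vertices of $C$ that lie in a spare edge together with $u$, and let $a=|N|$. By Lemma~\ref{hasspare}, $a\geq r-1$.

By Claim~\ref{insert}, no marked slot meets $N$. Also, no slot lies in $N$. Indeed, by the same claim such a slot would lie in a single spare edge containing $u$, and an exchange would increase $b$. Hence
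\begin{equation}\label{ab}
2a+b\leq s\leq2t+1\qquad\mbox{and}\qquad D\leq d(u)\leq\tbinom{a}{r-1}+b.
\end{equation}
In particular $a\leq t$. If $r=t+1$, then $a=t$ and $d(u)\leq2<D$. So $r\leq t$.

Put $\varphi(i)=\binom{i}{r-1}+2t+1-2i$. For $i\geq r-1$ we have $\varphi(i+1)-\varphi(i)=\binom{i}{r-2}-2\geq i-2\geq0$. Thus $D\leq\varphi(a)\leq\varphi(t)=D$, and equality holds throughout~\eqref{ab}. It follows that every slot is marked or meets $N$, that $u$ forms a spare edge with any $r-1$ vertices of $N$, and that
\[\mbox{either}\quad a=t,\ b=1,\qquad\mbox{or}\quad a=2,\ r=t=3,\ s=7.\]

For each $v_{i+1}\notin N$, either slot $i$ is marked or $v_i\in N$. So there is an edge $h_i\supseteq\{u,v_i\}$ that is $e_i$ or spare. For two such indices $i$ and $k$, we can choose $h_i\neq h_k$ unless $a=2$ and $N=\{v_i,v_k\}$. This is because, for $a=t$, each vertex of $N$ lies in $\binom{t-1}{r-2}\geq2$ spare edges with $u$. We deduce that
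\begin{equation}\label{one}
\mbox{\em every spare edge has at most one vertex outside $N$.}
\end{equation}
For spare edges containing $u$, this holds by the definition of $N$. If any other spare edge contains two vertices $v_{i+1},v_{k+1}\notin N$, then Claim~\ref{cross} forces $s=7$ and $N=\{v_i,v_k\}$. Reversing $C$, we also get $N=\{v_{i+2},v_{k+2}\}$. Then $k\equiv i+2$ and $i\equiv k+2\pmod 7$, which is impossible.

\medskip
{\bf Case 1:} $a=t$ and $b=1$. Consider an unmarked slot $i$. After reversing $C$ if necessary, $v_i\in N$ and $v_{i+1}\notin N$. If $e_i$ contained another vertex $v_{k+1}\notin N$, then $h_i$, $h_k$ and $h=e_i$ would contradict Claim~\ref{cross}. Together with~\eqref{one}, this shows that only the edge $e$ in the marked slot can have two vertices outside $N$. No vertex is $(t,0)$-confined, so each of the $n-t=t+2$ vertices outside $N$ lies in $e$. But $|e|=r\leq t$.

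\medskip
{\bf Case 2:} $a=2$, $r=t=3$ and $s=7$. Here $n=8$ and $D=4$. By~\eqref{one}, each of the six vertices outside $N$ lies in at most one spare edge, and so in at least three edges of $C$. Each vertex of $N$ lies in at least two edges of $C$. This gives $22$ incidences with seven edges of size $3$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{unified}}\label{final}

By Corollary~\ref{longcycle} and Lemma~\ref{nontrivial}, best pairs have $2\leq\ell\leq t$. Put $q=t+1-\ell\geq1$, and let $x$ and $y$ denote the ends of $P$. Let $X$ be a set of places of contacts of $x$, and $Y$ a set of places of contacts of $y$. We call $X$ and $Y$ {\em separated} if no two members of $X\cup Y$ cover a common slot, and the conclusion of Claim~\ref{distance} holds for all distinct $p\in X$ and $p'\in Y$.

\begin{claim}\label{places}
Some best pair has separated sets $X$ and $Y$ for which one of the following holds:
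\begin{enumerate}
\item[(i)] $q=1$, $|X|=|Y|=1$ and $X\neq Y$;
\item[(ii)] $|X|,|Y|\geq q+1$;
\item[(iii)] $|Y|\geq|X|=q\geq2$, the set $X$ consists of vertices, and every edge that contains $x$ and is not used by $P$ lies in $V(P)\cup X$.
\end{enumerate}
\end{claim}

\begin{proof}
{\bf Case 1:} $q=1$, that is, $\ell=t$. By Claim~\ref{distance}, it suffices to find a best pair whose two ends have independent contacts. Since $x$ is not $(t-1,t-1)$-confined, it has a contact $(h,p)$.

If $p=e_i$, apply Lemma~\ref{escape} to the tail $e_i,P$ on $V(P)$. We get a rearrangement $e_i,P'$. No edge of $C$ lies in $V(P)$, so $(C,P')$ is a best pair, and its first end has the contact $(e_i,e_i)$. The edge that the lemma provides at the other end is either an edge of $C$ other than $e_i$ or a spare edge meeting $V(C)$. So it gives an independent contact.

If $p=v_i$, then $e_i$ contains no vertex $z$ of $P$, since otherwise the detour $v_i,h,x,\ldots,z,e_i,v_{i+1}$ along $P$ gives a spanning pair with a longer cycle. Apply Lemma~\ref{escape} to the tail $e_i,v_i,h,P$ on $K=V(P)\cup\{v_i\}$. As $e_i\cap K=\{v_i\}$, the rearrangement has the form $e_i,v_i,h',P'$. No edge of $C$ lies in $K$, so $(C,P')$ is a best pair, and its first end has the contact $(h',v_i)$. The edge that the lemma provides at the other end is either an edge of $C$ or a spare edge other than $h'$ that meets $V(C)-v_i$. Again it gives an independent contact.

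\medskip
{\bf Case 2:} $q\geq2$. For $u\in\{x,y\}$, let $F_u$ be the bipartite incidence graph between the spare edges containing $u$ and the vertices of $C$. Choose maximum matchings $M_x$ in $F_x$ and $M_y$ in $F_y$ with $|M_x\cap M_y|$ as large as possible. Let $X$ consist of the vertices of $C$ matched by $M_x$ and the edges of $C$ containing $x$. Define $Y$ in the same way.

We check that $X$ and $Y$ are separated. Two members of $X$ are places of independent contacts of $x$, so they cover no common slot, and likewise for $Y$. Now let $p\in X$ and $p'\in Y$ be distinct. Claim~\ref{distance} applies at once unless $(f,p)\in M_x$ and $(f,p')\in M_y$ for the same edge $f$. In that case $M_y$ matches $p$ to some $f'\neq f$, since otherwise replacing $(f,p')$ by $(f,p)$ in $M_y$ would increase $|M_x\cap M_y|$. Then Claim~\ref{distance} applies to the contact $(f,p')$ of $x$ and the contact $(f',p)$ of $y$.

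By Theorem~\ref{konig}, $F_x$ has a vertex cover of size $|M_x|$. Let $A$ be its part in $V(C)$. Let $B$ consist of the spare edges in the cover and the edges of $C$ containing $x$. Then $|A|+|B|=|X|$. Apart from the members of $B$ and the $\ell-1=t-q$ edges of $P$, every edge containing $x$ lies in $V(P)\cup A$. So
\[\mbox{\em $x$ is $(t-q+|A|,\ t-q+|B|)$-confined.}\]
Suppose that $|X|\leq q$. If $A=\emptyset$, then $x$ is $(t-2,t)$-confined, and if $0<|A|<q$, then $x$ is $(t-1,t-1)$-confined. By Lemma~\ref{confined}, we therefore have $|A|=q$ and $B=\emptyset$, and hence $X=A$. The same argument applies to $y$. Naming the ends so that $|X|\leq|Y|$, we obtain (ii) or (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unified}]
Take $(C,P)$, $X$ and $Y$ from Claim~\ref{places}, and let $\nu$ be the number of members of $X\cup Y$ that are vertices. The members of $X\cup Y$ cover exactly $|X\cup Y|+\nu$ slots. Between any two cyclically consecutive members there is a {\em gap} of uncovered slots, possibly empty. Call a gap {\em wide} if one of the two members bounding it is in $X$ and the other is in $Y$. A wide gap has at least $\ell-1$ slots, so if there are $\omega$ wide gaps, then
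\begin{equation}\label{count}
s\geq|X\cup Y|+\nu+\omega(\ell-1).
\end{equation}
Each of the two arcs between a member of $X$ and a different member of $Y$ contains a wide gap, so $\omega\geq2$. The gap that follows a member of $X\cap Y$ is wide, so $\omega\geq|X\cap Y|$.

In case (i), the right side of~\eqref{count} is at least $2+\nu+2(t-1)=2t+\nu$. In the other two cases it is at least $|X|+|Y|+\nu+2(\ell-2)$. This is at least $2t+\nu$ in case (ii), and at least $2t-2+\nu$ in case (iii), where $\nu\geq q\geq2$.

On the other hand, $s=n-\ell\leq2t+2-\ell\leq2t$. Therefore $\ell=2$ and equality holds in~\eqref{count}, so no gap has more than one slot. Moreover, either $\nu=0$, or (iii) holds and $\nu=q$.

Let $g$ be the only edge of $P$. Since $r\geq3$, it meets $V(C)$. For any $w\in g\cap V(C)$, one of the two slots at $w$ is covered by some $p\in X\cup Y$. As $g$ is the edge of $P$ at both ends, Claim~\ref{insert} forces $p=w$. Thus $\nu>0$. So (iii) holds, all vertices in $X\cup Y$ belong to $X$, and $g\subseteq V(P)\cup X$. Now every edge containing $x$ lies in $V(P)\cup X$, a set of $\ell+q=t+1$ vertices. Hence $x$ is $(t,0)$-confined, contradicting Lemma~\ref{confined}.
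\end{proof}

\end{document}
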